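\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{voorb}[lemma]{Example}
\newenvironment{exam}{\begin{voorb}\rm}{\end{voorb}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{8pt}}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1}\hspace{8pt}}
\newcommand{\eop}{\hfill$\Box$\par\bigskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1}\hspace{6pt}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\Large\bf A criterion for Gaussian bounds on degenerate}\\[2mm]
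{\Large\bf elliptic operators of Gru\v{s}in type}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H$ be a divergence form operator on $L_2(\Ri^n\times\Ri^m)$, with real symmetric measurable coefficients, whose energy density is equivalent to
\[
w(x_1)^2\,|\nabla_{x_1}\varphi+A(x_1)\nabla_{x_2}\varphi|^2+\nabla_{x_2}\varphi\cdot V(x_1)\nabla_{x_2}\varphi\;.
\]
Here $w(x_1)$ is $|x_1|^{\delta_1}$ near the origin and $|x_1|^{\delta_1'}$ near infinity, with $\delta_1,\delta_1'\geq0$, and $A$ and $V\geq0$ are arbitrary locally bounded measurable matrices.
Robinson and Sikora showed that $e^{-tH}$ is conservative, and that its kernel satisfies
\[
K_t(x\,;y)\leq a\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\;,
\]
when $\delta_1,\delta_1'<1$, $A=0$ and $V$ is a scalar of power type.

We prove that this bound holds if and only if $\delta_1,\delta_1'\leq1$ and the pair $(A,V)$ satisfies a gauge invariant reverse H\"older inequality.
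The result includes the endpoints $\delta_1=1$ and $\delta_1'=1$, where volume doubling fails.
The bound always implies Gaussian upper bounds and conservation of probability.
If $n\geq2$ and $\delta_1,\delta_1'<1$ it also implies Gaussian lower bounds.
An example shows that no criterion of this kind exists once $w$ grows like $|x_1|(\log|x_1|)^{1/2}$.
\end{abstract}

\section{Introduction}\label{S1}

Aronson \cite{Aro} showed that the heat kernel of a strongly elliptic operator
\[
H=-\sum_{i,j}\partial_i\,c_{ij}\,\partial_j
\]
with real symmetric measurable coefficients $C=(c_{ij})$ lies between two Gaussians.
If $C$ degenerates one hopes for similar estimates in the geometry which $C$ defines.
By the work of Grigor'yan \cite{Gri1}, Saloff-Coste \cite{Sal} and Sturm \cite{Stu2}, two-sided estimates are equivalent to volume doubling together with a Poincar\'e inequality.
For smooth H\"ormander vector fields the geometry is described by commutators \cite{NSW}.
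For measurable coefficients it is much less clear how to read these properties from $C$.

The usual test case is the Gru\v{s}in operator $-\nabla_{x_1}^2-\lambda(x_1)^2\nabla_{x_2}^2$ on $\Ri^n\times\Ri^m$.
Franchi, Guti\'errez and Wheeden \cite{FGW} obtained Sobolev--Poincar\'e inequalities when $\lambda$ is continuous, $\lambda$ is in the reverse H\"older class $RH_\infty$ and $\lambda^n$ is a strong $A_\infty$ weight.
Sawyer and Wheeden \cite{SW} used $RH_\infty$ conditions in the local theory of diagonal Lipschitz vector fields.
Dziuba\'nski and Sikora \cite{DS} treated vector fields which generate a suitable finite-dimensional Lie algebra.

Robinson and Sikora \cite{RS1} allowed the first coefficient to degenerate as well.
Following them we write $s^{(\alpha,\alpha')}$ for $s^\alpha$ if $s\leq1$ and for $s^{\alpha'}$ if $s\geq1$, and $f\sim g$ if $a^{-1}f\leq g\leq af$ for a constant $a$.
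They assumed
\begin{equation}
C\sim|x_1|^{(2\delta_1,2\delta_1')}I_n\oplus|x_1|^{(2\delta_2,2\delta_2')}I_m
\label{eRS}
\end{equation}
with $\delta_1,\delta_1'\in[0,1\rangle$ and $\delta_2,\delta_2'\geq0$.
Their main theorems state that $S_t=e^{-tH}$ is conservative and that its kernel satisfies
\begin{equation}
K_t(x\,;y)\leq a\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\;.
\label{eU}
\end{equation}
Here $|B(x\,;r)|$ is the Lebesgue measure of the ball $\{y:d(x\,;y)<r\}$, where
\[
d(x\,;y)=\sup_{\psi\in D}(\psi(x)-\psi(y))\;,\qquad D=\{\psi\in W^{1,\infty}:\Gamma(\psi)\leq1\}
\]
and $\Gamma(\psi)=\sum c_{ij}(\partial_i\psi)(\partial_j\psi)$.
In \cite{RS2} they added Gaussian lower bounds if $n\geq2$ or $\delta_1\vee\delta_1'<1/2$, and showed that the Poincar\'e inequality fails otherwise.
Recent work includes sharp asymptotics for the classical Gru\v{s}in kernel \cite{CLTY} and Bouton's kernel bounds \cite{Bou} for very strongly degenerate power weights, among them the quadratic weight.

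The assumptions which lead to (\ref{eU}) in this literature are sufficient conditions.
Our purpose is to find a condition which is also necessary, with no structural assumption outside the leading block.
Let $n,m\geq1$, let $\delta_1,\delta_1'\geq0$ be arbitrary and set $w(y)=w(|y|)=|y|^{(\delta_1,\delta_1')}$.
Let $A$ and $V$ be locally bounded Borel functions on $\Ri^n$, with values in the real $n\times m$ matrices and the real symmetric non-negative $m\times m$ matrices respectively.
We consider all measurable $C$ with $C\sim C_0$, where $C_0$ is the matrix of
\begin{equation}
\Gamma_0(\varphi)=w(x_1)^2\,|\nabla_{x_1}\varphi+A(x_1)\nabla_{x_2}\varphi|^2+\nabla_{x_2}\varphi\cdot V(x_1)\nabla_{x_2}\varphi\;.
\label{eG0}
\end{equation}
The matrix $C_0$ may be singular everywhere, as it is for the sublaplacian of a Heisenberg group.

The condition is expressed through the functions $\theta(x_1)+\xi\cdot x_2$, with $\xi\in\Ri^m$ and $\theta$ real and Lipschitz.
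Their energy density is
\[
e(\theta,\xi)=w^2\,|\nabla\theta+A\xi|^2+\xi\cdot V\xi\;.
\]
For an open cube $U\subset\Ri^n$, with edges parallel to the axes, set
\[
Q(U;\xi)=\inf_\theta\,|U|^{-1}\!\int_Ue(\theta,\xi)\;,\qquad Q_\infty(U;\xi)=\inf_\theta\,\esssup_Ue(\theta,\xi)\;.
\]
Let $R_U$ be the side of $U$ and $\lambda U$ the concentric cube of side $\lambda R_U$.
Call $U$ {\it remote} if $\dist(0,U)\geq2\diam U$.
Call $U$ {\it admissible} if it is remote, or if $R_U\leq1$ and $\delta_1<1$, or if $R_U\geq1$ and $\delta_1'<1$.
In the range of \cite{RS1} every cube is admissible.
The reverse H\"older condition is that, for some $a>0$,
\begin{equation}
0<Q_\infty(3U;\xi)\leq a\,Q(U;\xi)\quad\mbox{for all admissible $U$ and all $\xi\neq0$.}
\tag{R}
\end{equation}

Our main result, Theorem~\ref{tmain}, states that {\it the balls have positive volume and $(\ref{eU})$ holds if and only if $\delta_1\vee\delta_1'\leq1$ and {\rm(R)} is satisfied}.
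In this case $S$ is conservative and, for each $\varepsilon\in\langle0,1]$,
\begin{equation}
K_t(x\,;y)\leq a_\varepsilon\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\,e^{-d(x;y)^2/(4(1+\varepsilon)t)}\;.
\label{eG}
\end{equation}
Theorem~\ref{tlow} extends the lower bounds of \cite{RS2} to all pairs $(A,V)$ which satisfy (R).
For the operators (\ref{eRS}) with non-negative exponents the exact range of (\ref{eU}) is therefore $\delta_1,\delta_1'\in[0,1]$.
For $-\nabla_{x_1}^2-\lambda^2\nabla_{x_2}^2$ the exact condition is $\lambda\in RH_\infty$, so neither continuity nor the strong $A_\infty$ property is needed.

One convention is required.
If $n=1$ and $\delta_1=1>\delta_1'$ the half-spaces $\pm x_1>0$ are invariant under $S$ and infinitely far apart.
They constitute two unrelated problems, each of which can be extended by reflection.
{\it In this case we assume that $A$ is odd and $V$ is even.}
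This is used only for the necessity of (R).

The proof has two main ingredients.
Section~\ref{S3} derives a Faber--Krahn inequality from (R).
It uses the stopping time of Fefferman and Phong \cite{Fef}, which Shen \cite{She} developed for magnetic fields in reverse H\"older classes.
Optimization over the gauge appears in the spectral criteria of Kondratiev, Maz'ya and Shubin \cite{KMS}.
Section~\ref{S4} shows, without assuming (R), that the balls contain convex bodies dual to $Q_\infty$.
Since $A$ cannot be differentiated, commutators are replaced by integrals around loops and a degree argument.
The kernel bounds follow in Sections~\ref{S5} and \ref{S6}, and Section~\ref{S7} contains examples.

\section{Preliminaries}\label{S2}

The letters $a$ and $c$ stand for positive constants, large and small respectively, which may change at each occurrence.
They never depend on the cubes, points, functions or times in an estimate.
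The distance and the balls of $C_0$ are denoted by $d_0$ and $B_0$.
Thus $d\sim d_0$, and $d_0$ is invariant under translation in $x_2$.

Define $h(\varphi)=\int\Gamma(\varphi)$ on the Lipschitz functions of compact support.
If $\varphi_k\to0$ in $L_2$ then $(\nabla_{x_1}+A\nabla_{x_2})\varphi_k$ and $V^{1/2}\nabla_{x_2}\varphi_k$ tend to zero as distributions, because $A$ and $V$ do not depend on $x_2$.
Since $w^{-1}$ is locally bounded for $x_1\neq0$, the form is closable.
Its closure, again denoted by $h$, is a strongly local regular Dirichlet form, and $H$ is the associated operator.
If $\delta_1'\leq1$ then $\int^\infty w^{-1}=\infty$.
Hence there are compactly supported cut-offs $\chi(x_1)\eta(x_2/k)$ which equal one on a given compact set and have $\|\Gamma\|_\infty$ as small as we please.
In particular the definition of $H$ agrees with that of \cite{RS1}.

We use the standard estimate
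\begin{equation}
\|e^{\alpha\psi}S_te^{-\alpha\psi}\|_{2\to2}\leq e^{\alpha^2t}\qquad(\psi\in D,\ \alpha\in\Ri)\;,
\label{eDav}
\end{equation}
obtained by differentiating $\|e^{\alpha\psi}S_tg\|_2^2$ (see \cite{Dav}, or \cite{RS1}, Section~4).
If $\widetilde\varphi$ is the Fourier transform of $\varphi$ in $x_2$ then
\begin{equation}
h^U(\varphi):=\int_{U\times\Ri^m}\Gamma_0(\varphi)=\int d\xi\,h^U_\xi(\widetilde\varphi(\,\cdot\,,\xi))\;,
\label{eFT}
\end{equation}
where
\begin{equation}
h^U_\xi(f)=\int_U\Big(w^2|\nabla f+iA\xi f|^2+(\xi\cdot V\xi)|f|^2\Big)\geq\int_Uw^2\,|\nabla|f||^2\;.
\label{edia}
\end{equation}
The last bound is the diamagnetic inequality.

The function $Q(U;\cdot)$ is a quadratic form, whose matrix we denote by $Q(U)$, and $Q_\infty(U;\cdot)^{1/2}$ is a seminorm.
Set
\[
w_U=\sup_Uw\;,\qquad r(U)=R_U/w_U\;,\qquad v(U)=|U|\,r(U)^m(\det Q(U))^{1/2}\;.
\]
Call $U$ {\it regular} if it is remote, or if it is admissible and $\delta_1<1$.
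Subcubes of regular cubes are regular.
Let $\delta$ be the largest of those numbers among $0,\delta_1,\delta_1'$ which are less than one, and set $\beta=1-\delta$.
For a polygon $\sigma$ in $\Ri^n$ define
\[
\ell(\sigma)=\int_\sigma w(y)^{-1}|dy|\;,\qquad I(\sigma)=\int_\sigma A(y)^Tdy\in\Ri^m\;.
\]
Mean values are written $\langle f\rangle$.

\begin{lemma}\label{lbase}
Let $U$ be regular.
Then $\ell(\sigma)\leq a\,r(U)$ for each segment $\sigma\subset3U$, and $r(W)\leq a\,(R_W/R_U)^\beta r(U)$ for each cube $W\subseteq U$.
If in addition $U$ is remote, or $n\geq2$, or $\delta_1\vee\delta_1'<1/2$, then
\begin{equation}
\int_U|f-\langle f\rangle|^2\leq a\,r(U)^2\int_Uw^2|\nabla f|^2
\label{eP}
\end{equation}
for all Lipschitz $f$.
\end{lemma}
\proof
If $U$ is remote then $w\sim w_U$ on $3U$ and the statements are Euclidean.
Otherwise $3U\subset\{|y|\leq aR_U\}$, $w_U\sim w(R_U)$ and $w(y)\geq c\,w_U(|y|/R_U)^\delta$ on $3U$.
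Since $\delta<1$ this gives the first two statements, and also $\|w^{-1}\|_{L_n(U)}\leq a\,r(U)$.
If $n\geq2$ the Sobolev--Poincar\'e and H\"older inequalities give
\[
\|f-\langle f\rangle\|_2\leq a\,\|\nabla f\|_{2n/(n+2)}\leq a\,\|w^{-1}\|_n\,\|w\nabla f\|_2\;.
\]
If $n=1$ and $\delta<1/2$ one uses $|f-\langle f\rangle|\leq\|w^{-1}\|_2\|wf'\|_2$ instead.
\eop

Since the coefficients are only measurable, distances must be estimated along curves transversal to a null set.
This device is due to De Cecco and Palmieri \cite{DP}.
Given a null set $Z\subset\Ri^n$, call a polygon {\it good} if it meets $Z$ in a set of length zero.
For every $p$ the segment $[p,q]$ is good for almost all $q$.
Almost all translates of a given segment are good.

\begin{lemma}\label{lpath}
There is a Borel null set $Z\ni0$ such that
\[
d_0((p,z)\,;(q,z+I(\sigma)))\leq\ell(\sigma)
\]
for each good polygon $\sigma$ from $p$ to $q$ and all $z\in\Ri^m$.
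Moreover $d_0((q,z)\,;(q,z+V(q)^{1/2}u))\leq|u|$ for all $q\notin Z$ and $z,u\in\Ri^m$.
\end{lemma}
\proof
The trial functions form a separable set for locally uniform convergence, so $d_0$ is the supremum over a countable family $\psi_k$.
Outside a Borel null set of $\Ri^{n+m}$ each $\psi_k$ is differentiable with $\Gamma_0(\psi_k)\leq1$.
Let $Z$ consist of the origin and the points whose fibre meets this set in positive measure.
Lift $\sigma$ to the Lipschitz curve $\gamma=(\sigma,\gamma_2)$ with $\gamma_2'=A^T\sigma'$ and $\gamma_2(0)=z$.
By Fubini's theorem, for almost all $z$,
\[
|(\psi_k\circ\gamma)'|=|\sigma'\cdot(\nabla_{x_1}\psi_k+A\nabla_{x_2}\psi_k)|\leq|\sigma'|/w
\]
almost everywhere on the curve.
Integrate, extend to all $z$ by continuity of $\psi_k$, and take the supremum over $k$.
The second bound follows in the same way from the curve $s\mapsto(q,z+sV(q)^{1/2}u)$.
\eop

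We fix such a set $Z$, and enlarge it when convenient.
If $U$ is regular then any two points of $3U$ are joined in $3U$ by a good polygon with two sides, and hence with $\ell\leq a\,r(U)$.

The next lemma adapts a standard argument for intrinsic metrics \cite{Stu1}.
It applies to $d_0$ as well as to $d$.

\begin{lemma}\label{lmid}
Assume $\delta_1'\leq1$.
The set $\overline B(x\,;\rho)=\{y:d(x\,;y)\leq\rho\}$ is compact.
Each neighbourhood of it contains the compact support of a $\psi\in D$ with $0\leq\psi\leq\rho=\psi(x)$.
If $d(x\,;y)<\rho+s$ then $\overline B(x\,;\rho)$ meets $\overline B(y\,;s)$.
\end{lemma}
\proof
The set is closed because $d$ is lower semicontinuous, and the cut-offs above show that it is bounded.
Let $O$ be a bounded open neighbourhood.
By compactness of $\partial O$ a finite maximum of trial functions gives $\psi_0\in D$ with $\psi_0\geq0$, $\psi_0(x)=0$ and $\psi_0>\rho$ on $\partial O$.
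Set $\psi=(\rho-\psi_0)_+\one_O$.
If the two balls in the last statement were disjoint one could choose two such functions with disjoint supports.
Their difference would show that $d(x\,;y)\geq\rho+s$.
\eop

\section{Subelliptic estimates}\label{S3}

Throughout this section we assume $\delta_1\vee\delta_1'\leq1$ and (R).
Suppose $W\subseteq W'$, $R_{W'}\leq2R_W$ and $W$ is admissible.
Then $W'\subseteq3W$, so
\begin{equation}
Q(W')\leq a\,Q(W)\qquad\mbox{and}\qquad r(W')\leq2\,r(W)\;.
\label{epar}
\end{equation}
By iteration there is an $N>0$ such that
\begin{equation}
v(U)\leq a\,(R_U/R_W)^Nv(W)
\label{evd}
\end{equation}
for $W\subseteq U$, provided $U$ is regular, or $\delta_1'<1$ and $R_W\geq1$.
The aim of the section is the following Faber--Krahn inequality.

\begin{prop}\label{pFK}
Let $\varepsilon\in\langle0,1]$.
Assume either that $U$ is regular, or that $\delta_1=1>\delta_1'$, $U$ is centred at the origin and $\varepsilon R_U\geq1$.
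If $\varphi\in D(h)$ vanishes outside $U\times\Ri^m$ and $|\{\varphi\neq0\}|\leq c\,\varepsilon^Nv(U)$ then
\[
\|\varphi\|_2^2\leq a\,\varepsilon^{2\beta}r(U)^2\,h(\varphi)\;.
\]
\end{prop}

The proof rests on three lemmas.
The first is an uncertainty principle.

\begin{lemma}\label{lFP}
Let $U$ be regular and suppose that $U$ is remote, or $n\geq2$, or $\delta_1\vee\delta_1'<1/2$.
Then
\[
\big(r(U)^{-2}\wedge Q(U;\xi)\big)\int_U|f|^2\leq a\,h^U_\xi(f)
\]
for all $\xi\in\Ri^m$ and all complex Lipschitz $f$.
\end{lemma}
\proof
Let $\xi\neq0$ and let $W\subseteq U$ be a cube.
Write $r=r(W)$, $q=Q(W;\xi)^{1/2}$ and $E=h^W_\xi(f)^{1/2}$, and take norms in $L_2(W)$.
By (R) there is a $\theta$ with $e(\theta,\xi)\leq a\,q^2$ on $W$.
Set $g=e^{-i\theta}f$ and $b=\nabla\theta+A\xi$, so that
\[
E^2=\|w(\nabla g+ibg)\|^2+\|(\xi\cdot V\xi)^{1/2}g\|^2\;.
\]
Then $\|w\nabla g\|\leq E+a\,q\|g\|$, and (\ref{eP}) gives
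\[
\|g-\langle g\rangle\|\leq a\,r\,(E+q\|g\|)\;.
\]
If $\langle g\rangle\neq0$ then $|\nabla g+ib\langle g\rangle|\geq|\langle g\rangle|\,|\nabla\theta'+A\xi|$, where $\theta'=\theta+{\rm Im}(g/\langle g\rangle)$.
The definition of $Q$ therefore gives
\[
q\,\|\langle g\rangle\|\leq\Big(\|w(\nabla g+ib\langle g\rangle)\|^2+\|(\xi\cdot V\xi)^{1/2}\langle g\rangle\|^2\Big)^{1/2}\leq E+a\,q\,\|g-\langle g\rangle\|\;.
\]
Together these bounds show that $q\|g\|\leq E+a\,rq\,(E+q\|g\|)$.
Hence there is a constant $\eta>0$ such that
\begin{equation}
r(W)^2Q(W;\xi)\leq\eta\quad\Longrightarrow\quad Q(W;\xi)\int_W|f|^2\leq a\,h^W_\xi(f)\;.
\label{esmall}
\end{equation}

If $U$ satisfies the hypothesis of (\ref{esmall}) the proof is complete.
Otherwise note that all sufficiently small subcubes satisfy it, by Lemma~\ref{lbase} and the bound $Q(W;\xi)\leq\sup_Ue(0,\xi)$.
So the maximal dyadic subcubes $W$ which satisfy it partition $U$, up to a null set.
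Applying (\ref{epar}) to $W$ and its parent gives $Q(W;\xi)\geq c\,r(W)^{-2}\geq c\,r(U)^{-2}$.
Now sum (\ref{esmall}) over the partition.
\eop

\begin{lemma}\label{lone}
If $W$ is remote, $\varphi\in D(h)$ and $|\{\varphi\neq0\}|\leq c\,v(W)$ then
\[
\int_{W\times\Ri^m}|\varphi|^2\leq a\,r(W)^2h^W(\varphi)\;.
\]
\end{lemma}
\proof
Set $r=r(W)$ and $\Xi=\{\xi:r^2Q(W;\xi)<1\}$, so that $|\Xi|\sim|W|/v(W)$.
Lemma~\ref{lFP} gives
\begin{equation}
\int_{W\times\Xi^{\rm c}}|\widetilde\varphi|^2\leq a\,r^2h^W(\varphi)\;.
\label{ehigh}
\end{equation}
Applying (\ref{eP}) and (\ref{edia}) to $|\widetilde\varphi(\,\cdot\,,\xi)|$ gives, for each measurable $F\subseteq W$,
\begin{equation}
\int_{F\times\Ri^m}|\varphi|^2\leq a\,r^2h^W(\varphi)+2\,\frac{|F|}{|W|}\int_{W\times\Ri^m}|\varphi|^2\;.
\label{ethin}
\end{equation}
Both bounds extend from Lipschitz functions to $D(h)$ by closure.

Let $F$ be the set of $x_1\in W$ for which $\{x_2:\varphi(x_1,x_2)\neq0\}$ has measure greater than $(2|\Xi|)^{-1}$.
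If $c$ is small then $|F|\leq|W|/4$.
For $x_1\notin F$ the Cauchy--Schwarz inequality shows that $\Xi$ carries at most half of $\int d\xi\,|\widetilde\varphi(x_1,\xi)|^2$.
So (\ref{ehigh}) controls the integral of $|\varphi|^2$ over $(W\backslash F)\times\Ri^m$.
Add (\ref{ethin}) and absorb its last term.
\eop

The region near $x_1=0$ is controlled by a Hardy inequality.

\begin{lemma}\label{lH}
For all $\varphi\in D(h)$ and $\rho>0$,
\[
\int_{|x_1|<\rho}|\varphi|^2\leq a\,\rho\,w(\rho)^{-1}\|\varphi\|_2\,h(\varphi)^{1/2}\;.
\]
In particular $H\geq c\,I$ if $\delta_1'=1$.
\end{lemma}
\proof
The field $Y(y)=y\,(1\wedge(\rho/|y|)^n)$ has divergence $n\one_{\{|y|<\rho\}}$.
Since $w(s)$ and $s/w(s)$ are non-decreasing, $|Y|/w\leq\rho/w(\rho)$.
Integration by parts gives $n\int_{|y|<\rho}f^2\leq2\rho\,w(\rho)^{-1}\|f\|_2\|w\nabla f\|_2$.
Take $f=|\widetilde\varphi(\,\cdot\,,\xi)|$, use (\ref{edia}) and integrate over $\xi$.
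The last statement is the limit $\rho\to\infty$.
\eop

\proofof{Proposition~\ref{pFK}}
Divide $U$ into equal dyadic cubes $W$ of side $R\in[\varepsilon R_U,2\varepsilon R_U]$ and set $s=\varepsilon^\beta r(U)$.
By (\ref{evd}) one has $v(W)\geq c\,\varepsilon^Nv(U)$, so Lemma~\ref{lone} applies to each remote $W$.
If $U$ is remote then every $W$ is remote and $r(W)\leq a\,s$.
Otherwise $R/w(R)\leq a\,s$, the remote $W$ satisfy $r(W)\leq R/w(R)$, and the other $W$ lie in $\{|y|<3n^{1/2}R\}$.
In either case Lemmas~\ref{lone} and \ref{lH} give
\[
\|\varphi\|_2^2\leq a\,s^2h(\varphi)+a\,s\,\|\varphi\|_2\,h(\varphi)^{1/2}\;,
\]
and the proposition follows.
\eop

\section{Volume estimates}\label{S4}

We begin with a lower bound on the balls in the $x_2$-directions.
It holds for all $\delta_1,\delta_1'\geq0$ and does not use (R).
Define the symmetric convex set
\[
E(U)=\{z\in\Ri^m:(\xi\cdot z)^2\leq Q_\infty(3U;\xi)\mbox{ for all }\xi\}\;.
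\]
Its support function is $Q_\infty(3U;\cdot)^{1/2}$, and it contains the ellipsoid $\{Q(U)^{1/2}u:|u|\leq1\}$.

\begin{prop}\label{pfibre}
If $U$ is regular, $x_1\in3U$ and $z\in r(U)E(U)$ then
\[
d_0(x\,;x+(0,z))\leq a\,r(U)\;.
\]
\end{prop}

The proof uses a quantitative form of the familiar fact that sums of continua are large.

\begin{lemma}\label{lconv}
Let $\Sigma\subset\Ri^m$ be compact, connected and symmetric, with $0\in\Sigma$.
Then each point of the convex hull of $\Sigma$ is a sum of $m(m+2)$ points of $\Sigma$.
\end{lemma}
\proof
We may assume that $\Sigma$ spans $\Ri^m$.
Choose $e_1,\ldots,e_m\in\Sigma$ with maximal determinant and use them as a basis.
Cramer's rule gives $\Sigma\subseteq[-1,1]^m$.
Let $\varepsilon<1/m$ and let $\gamma_j$ be a path from $0$ to $e_j$ in the open $\varepsilon$-neighbourhood of $\Sigma$.
The map $(s_1,\ldots,s_m)\mapsto\sum\gamma_j(s_j)$ induces a map of the torus $\Ri^m/\Zi^m$ to itself.
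This map is homotopic to the identity and hence surjective.
So each $z\in[-1,1]^m$ equals $\sum\gamma_j(s_j)+\sum k_je_j$ with integers $k_j$, and necessarily $|k_j|\leq m+1$.
Let $\varepsilon\to0$ and use compactness.
\eop

\proofof{Proposition~\ref{pfibre}}
Set $\Omega=3U$ and $p=x_1$, and let $\rho=a\,r(U)$ bound $\ell$ on all segments in $\Omega$.
All polygons below lie in $\Omega$.
Choose a closed Euclidean ball about $0\in\Ri^m$ which contains every $I(\sigma)$ with $\ell(\sigma)\leq9\rho$, and every $V(q)^{1/2}u$ with $q\in\Omega$ and $|u|\leq\rho$.
Let $\Sigma_0$ be the set of $z$ in this ball with $d_0(x\,;x+(0,z))\leq9\rho$.
It is compact and symmetric.
Let $\Sigma$ be its component containing $0$.
Fix $\xi$ and set $M=\rho^{-1}\max_{z\in\Sigma}\xi\cdot z$.
We will prove that
\begin{equation}
Q_\infty(\Omega;\xi)\leq a\,M^2\;.
\label{edual}
\end{equation}
As $\xi$ is arbitrary, $\rho E(U)$ then lies in a fixed multiple of the convex hull of $\Sigma$.
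The proposition follows from Lemma~\ref{lconv}, translation invariance and the triangle inequality.

\step{1}
For almost all $q\in\Omega$ the segment $[p,q]$ is good and $q\notin Z$.
Travel to $q$, move in the fibre and return.
Lemma~\ref{lpath} shows that the connected set $\{V(q)^{1/2}u:|u|\leq\rho\}$ lies in $\Sigma_0$, and hence in $\Sigma$.
Thus $\xi\cdot V\xi\leq M^2$ almost everywhere on $\Omega$.

\step{2}
We claim that $I(\sigma)\in\Sigma$ for each good closed polygon $\sigma$ with $\ell(\sigma)\leq3\rho$.
Subdivide $\sigma$, with vertices $y_0,\ldots,y_l=y_0$, so that its sides have Euclidean length at most $1/k$.
For $q\in\Omega$ and $0\leq j\leq k$ set $y_{i,j}=q+(j/k)(y_i-q)$.
For almost all $q$ the segments $[p,q]$, $[q,y_i]$ and $[y_{i,j},y_{i+1,j}]$ are all good.
Fix such a $q$.
Consider the loop which goes from $p$ to $q$ to $y_0$, follows $\sigma$ to $y_i$, and returns to $p$ through $y_{i,j}$, $y_{i+1,j}$ and $q$.
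It has $\ell\leq9\rho$, so the value $I_{i,j}$ of $I$ on it lies in $\Sigma_0$.

Now $I_{0,0}=0$, $I_{i,k}=I_{i+1,0}$ and $I_{l-1,k}=I(\sigma)$.
Moreover $I_{i,j+1}-I_{i,j}$ is the value of $I$ on a quadrilateral of Euclidean perimeter $O(1/k)$, and $A$ is bounded on $\Omega$.
Thus $0$ and $I(\sigma)$ are joined in $\Sigma_0$ by chains with arbitrarily small steps.
In a compact metric space two such points lie in the same component.

\step{3}
Any good closed polygon $\sigma$ can be cut into at most $1+\ell(\sigma)/\rho$ arcs with $\ell\leq\rho$.
Join the cut points by good segments to a common point and apply Step~2.
This gives $|\xi\cdot I(\sigma)|\leq M(\rho+\ell(\sigma))$.
Consequently
\[
\theta(y)=\inf\{M\ell(\sigma)-\xi\cdot I(\sigma):\sigma\mbox{ a good polygon from $p$ to $y$}\}
\]
is finite on $\Omega$, as one sees by closing $\sigma$ with a fixed good polygon.
For each good segment,
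\begin{equation}
|\theta(y')-\theta(y)+\xi\cdot I([y,y'])|\leq M\,\ell([y,y'])\;.
\label{etheta}
\end{equation}
Any two points are joined by two good segments through a point near their midpoint, so $\theta$ is locally Lipschitz on $\Omega\backslash\{0\}$.
Differentiating (\ref{etheta}) along almost all lines, in a countable dense set of directions, gives $w|\nabla\theta+A\xi|\leq M$ almost everywhere.

If $w$ is bounded below on $\Omega$ then $\theta$ is Lipschitz, and (\ref{edual}) follows with the aid of Step~1.
Otherwise $0\in\overline\Omega$ and $0<\delta_1<1$.
Let $\theta_0$ be a value of $\theta$ on $\Omega\cap\{|y|\leq2\varepsilon\}$.
By (\ref{etheta}) one has $|\theta-\theta_0|\leq aM\varepsilon^{1-\delta_1}+O(\varepsilon)$ on this set.
Let $\chi$ increase linearly from $0$ at $|y|=\varepsilon$ to $1$ at $|y|=2\varepsilon$.
Then $\theta_\varepsilon=\theta_0+\chi(\theta-\theta_0)$ is Lipschitz and $w|\nabla\theta_\varepsilon+A\xi|\leq aM+O(\varepsilon^{\delta_1})$.
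The limit $\varepsilon\to0$ gives (\ref{edual}).
\eop

For the rest of the section assume $\delta_1\vee\delta_1'\leq1$ and (R).
Let $U$ be admissible.
Choose a basis $\xi_1,\ldots,\xi_m$ orthonormal for $Q(U)$, and Lipschitz functions $\theta_j$ with $e(\theta_j,\xi_j)\leq a$ on $3U$.
Fix $x$ with $x_1\in\frac12U$ and define
\begin{equation}
z_j(y)=r(U)^{-1}\big(\theta_j(y_1)-\theta_j(x_1)+\xi_j\cdot(y_2-x_2)\big)\;.
\label{ez}
\end{equation}
The box $P_\lambda=\{y:y_1\in U,\ |z(y)|<\lambda\}$ has volume $|P_\lambda|\sim\lambda^mv(U)$.

\begin{prop}\label{pbox}
One has $B_0(x\,;c\,r(U))\subseteq P_1$.
If $U$ is regular then $P_\lambda\subseteq B_0(x\,;a\lambda\,r(U))$ for all $\lambda\geq1$.
\end{prop}
\proof
Set $r=r(U)$.
The function $\psi(y)=r(1-|z(y)|)_+\wedge w_U^{-1}\dist(y_1,U^{\rm c})$ vanishes outside $P_1$ and satisfies $\Gamma_0(\psi)\leq a$ and $\psi(x)\geq r/4$.
This proves the first inclusion.

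Next let $y\in P_\lambda$.
Add to $Z$ the null set of points of $3U$ at which some $\theta_j$ is not differentiable or $e(\theta_j,\xi_j)>a$.
Lift a good polygon from $x_1$ to $y_1$ with $\ell\leq ar$ to a curve from $x$ to a point $y'$.
Then $d_0(x\,;y')\leq ar$.
Along the lift $r\,dz_j=(\nabla\theta_j+A\xi_j)\cdot dy_1$, so $|z(y')|\leq a$.
Hence $y-y'=(0,\zeta)$ with $|\xi_j\cdot\zeta|\leq a\lambda r$ for all $j$.
It follows that $\zeta\in a\lambda rE(U)$, and Proposition~\ref{pfibre} gives $d_0(y'\,;y)\leq a\lambda r$.
\eop

If $\delta_1=1$ the null set $\{x_1=0\}$ is at infinite distance from all other points, and we discard it.
As a cube shrinks to its centre $p$, the number $r(U)$ tends continuously to zero.
The cube of side $|p|/(3n^{1/2})$ is remote, and $|p|/w(p)\geq1$ if $|p|\geq1$ or $\delta_1=1$.
In the remaining case the cube of side one is regular.
Hence there is a $\rho_0>0$ such that {\it each $p$ is the centre of a regular cube with $r(U)=\rho$ whenever}
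\begin{equation}
\rho\leq\rho_0\;,\qquad\mbox{or}\qquad\rho\leq c\,|p|/w(p)\;,\qquad\mbox{or}\qquad\delta_1\vee\delta_1'<1\;.
\label{eexist}
\end{equation}

\begin{cor}\label{cvol}
Each ball is a neighbourhood of its centre.
If $\delta_1\vee\delta_1'<1$ then $|B(x\,;2\rho)|\leq a\,|B(x\,;\rho)|$ for all $x$ and $\rho$.
In all cases there is a $\kappa_0>0$ such that
\begin{equation}
|B(x\,;\rho)|\leq a\,e^{\kappa_0\rho}\,v(W)
\label{eexp}
\end{equation}
for all $\rho>0$, whenever $W$ is regular, $r(W)=\rho_0$ and $x_1\in\frac12W$.
\end{cor}
\proof
The first statement follows from Proposition~\ref{pbox} since the boxes are open.
Take regular cubes $U\subseteq U'$ centred at $x_1$ with $r(U)=c\rho$ and $r(U')=a\rho$.
Their sides are comparable by Lemma~\ref{lbase}.
Proposition~\ref{pbox} and (\ref{evd}) then give
\[
|B_0(x\,;2\rho)|\leq a\,v(U')\leq a\,v(U)\leq a\,|B_0(x\,;\rho)|\;.
\]
By (\ref{eexist}) this holds for all small $\rho$, and for all $\rho$ if $\delta_1\vee\delta_1'<1$.

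Fix a small $s>0$.
By the doubling property for small radii each $d_0$-ball of radius $3s$ is covered by $a$ balls of radius $s$.
By Lemma~\ref{lmid} and induction $B_0(x\,;ks)$ is covered by $a^k$ balls of radius $s$, each of volume at most $a^k|B_0(x\,;s)|$.
Since $|B_0(x\,;s)|\leq a\,v(W)$ this proves (\ref{eexp}).
\eop

\section{Kernel bounds}\label{S5}

We can now prove the characterization.
Kernel bounds are understood to hold for all $t>0$ and almost all $x,y$.

\begin{thm}\label{tmain}
Let $\delta_1,\delta_1'\geq0$ and $C\sim C_0$, with $C_0$ given by $(\ref{eG0})$ and with the convention of Section~$\ref{S1}$.
The following conditions are equivalent.
\begin{itemize}
\item[{\bf I.}] For each $r>0$ one has $|B(x\,;r)|>0$ for almost all $x$, and $S$ has a kernel which satisfies $(\ref{eU})$.
\item[{\bf II.}] Condition {\rm I} holds, $S_t\one=\one$ for all $t>0$, and the Gaussian bounds $(\ref{eG})$ hold for each $\varepsilon\in\langle0,1]$.
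\item[{\bf III.}] $\delta_1\vee\delta_1'\leq1$ and {\rm(R)} is satisfied.
\end{itemize}
\end{thm}

Clearly II implies I.
We first prove that III is necessary.

\bigskip

\proofof{I$\Rightarrow$III}
\step{1}
Let $U$ be regular, $r=r(U)$ and $\varepsilon>0$.
Choose a basis $\xi_j$ orthonormal for $Q(U)+\varepsilon I$, and $\theta_j$ such that $e(\theta_j,\xi_j)$ has mean at most one on $U$.
Define $z$ by (\ref{ez}) and set
\[
\varphi(y)=R_U^{-1}\dist(y_1,U^{\rm c})\,(1-|z(y)|)_+\;,\qquad v_\varepsilon=|U|\,r^m\det(Q(U)+\varepsilon I)^{1/2}\;.
\]
Then $\|\varphi\|_1\sim\|\varphi\|_2^2\sim v_\varepsilon$ and $h(\varphi)\leq a\,r^{-2}v_\varepsilon$.
Jensen's inequality for the spectral measure of $\varphi$, combined with (\ref{eU}), gives
\[
c\,v_\varepsilon\,e^{-at/r^2}\leq(\varphi,S_t\varphi)\leq a\,v_\varepsilon^2\,\Big(\essinf_{y_1\in U}|B(y\,;t^{1/2})|\Big)^{-1}\;.
\]
Let $\varepsilon\to0$ and take $t$ to be a multiple of $r^2$.
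If $x_1,y_1\in U$ then Lemma~\ref{lpath} shows that $B_0(y\,;(L+a)r)$ contains a translate of $B_0(x\,;Lr)$.
Therefore, for each $L\geq1$,
\begin{equation}
|B_0(x\,;Lr)|\leq a_L\,v(U)\qquad(x_1\in U)\;.
\label{enec}
\end{equation}
In particular $Q(U)$ is positive definite.

\step{2}
Let $p$ be the centre of $U$ and set $F_L=\{q:\ell([p,q])\leq Lr\}$.
By Lemma~\ref{lpath} and Proposition~\ref{pfibre}, the section of $B_0((p,0)\,;(L+a)r)$ over almost every $q\in F_L$ contains a translate of $rE(U)$.
So (\ref{enec}) gives
\begin{equation}
|F_L|\,|E(U)|\leq a_L\,|U|\,(\det Q(U))^{1/2}\;.
\label{enec2}
\end{equation}
For a fixed large $L$ one has $U\subseteq F_L$.
Thus the convex body $Q(U)^{-1/2}E(U)$ has bounded volume and contains the unit ball.
It therefore has bounded diameter.
This is the inequality $Q_\infty(3U;\xi)\leq a\,Q(U;\xi)$, so (R) holds on regular cubes.

It also follows from (\ref{enec2}) that $|F_L|\leq a_L|U|$.
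Take $U$ remote, with side $|p|/(3n^{1/2})$.
On a ray from $p$ into the half-space $\Pi=\{q:(q-p)\cdot p\geq0\}$, the point at distance $s$ from $p$ has modulus at least $(|p|+s)/2$.
If $\delta_1'>1$ and $|p|=1$ then $\Pi\subseteq F_L$ for large $L$, which is a contradiction.
If $\delta_1>1$ and $|p|\leq1$ then $\int_0^1(|p|+s)^{-\delta_1}ds\leq a\,r$.
Hence $F_L$ contains $\{q\in\Pi:|q-p|\leq1\}$ for some $L$ independent of $p$, and $p\to0$ gives a contradiction.
Thus $\delta_1\vee\delta_1'\leq1$.

\step{3}
An admissible cube $U$ which is not regular occurs only if $\delta_1=1>\delta_1'$ and $R_U\geq1$.
Let $\hat\Gamma$ and $\hat d$ be obtained from $\Gamma_0$ and $d_0$ by replacing $w$ with $w\vee1=|y|^{(0,\delta_1')}$.
We claim that
\begin{equation}
d_0(x\,;x+(0,z))\leq a\,\hat d(x\,;x+(0,z))\qquad(|x_1|\geq1/4)\;.
\label{ecusp}
\end{equation}

Let $\psi$ be a trial function for $d_0$.
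If $n=1$ the symmetry convention allows us to take $\psi$ even in the first variable.
Fix $p_0$ in the shell $T=\{1/8\leq|y_1|\leq1/4\}$.
Proposition~\ref{pfibre} and Step~1 give $d_0((p_0,0)\,;(p_0,z))\leq a(1+|z|)$.
Each point of $T$, up to reflection if $n=1$, is joined to $p_0$ by a good polygon on which $\ell$ and $|I|$ are uniformly bounded.
Therefore $|\psi(y_1,y_2)-\psi(p_0,y_2')|\leq a$ if $y_1\in T$ and $|y_2-y_2'|\leq1$.

Let $\psi_0(y_2)$ be a mollification of $\psi(p_0,\cdot)$ at unit scale.
Then $|\nabla\psi_0|\leq a$, and $|\psi-\psi_0|\leq a$ on $T\times\Ri^m$.
Let $\chi(y_1)$ increase linearly from $0$ to $1$ across $T$.
The function $\psi_0+\chi(\psi-\psi_0)$ equals $\psi$ for $|y_1|\geq1/4$.
It satisfies $\hat\Gamma\leq a$, because $A$ and $V$ are bounded for $|y_1|\leq1/4$.
This proves (\ref{ecusp}).

The cube $U$ is regular for the weight $w\vee1$.
The change of weight increases $E(U)$ and alters $r(U)$ by a bounded factor.
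So (\ref{ecusp}) shows that the conclusion of Proposition~\ref{pfibre} holds for $U$ at points with $|x_1|\geq1/4$.
Let $U'\subset U$ be the cube of side $R_U/8$ at a vertex farthest from the origin.
It is remote, it lies in $\{|y|\geq1/4\}$ and $r(U')\sim r(U)$.
The argument of Step~2, with (\ref{enec}) applied to $U'$, now gives
\[
|E(U)|\leq a\,(\det Q(U'))^{1/2}\leq a\,(\det Q(U))^{1/2}\;.
\]
As before this implies (R) for $U$.
\eop

For the converse we use De Giorgi's iteration, in a form which allows steps of arbitrary size.
This freedom is needed at the endpoints.

\begin{lemma}\label{lDG}
Let $\mu>0$ and $s_k>0$ for $k\geq0$.
Let $\chi_k$ be Lipschitz functions of $x_1$ with $0\leq\chi_k\leq1$, $\Gamma(\chi_k)\leq s_k^{-2}$ and $\chi_k=1$ on $\supp\chi_{k+1}$.
Assume that $8\|\varphi\|_2^2\leq s_k^2\,h(\varphi)$ whenever $\varphi\in D(h)$ vanishes outside $\supp\chi_k$ and $|\{\varphi\neq0\}|\leq2^{-k}\mu$.
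If $\tau\geq\sum s_k^2$ then $|S_\tau g|^2\leq16\,\mu^{-1}\|g\|_2^2$ almost everywhere on the set where all the $\chi_k$ equal one.
\end{lemma}
\proof
We may assume $g\geq0$ and $\|g\|_2=1$.
Set $\lambda_k=\sum_{j<k}(2^j\mu)^{-1/2}$, $t_k=\sum_{j<k}s_j^2$ and
\[
u_k(t)=(S_tg-\lambda_k)_+\;,\qquad Y_k=\sup_{t\geq t_k}\int_{\supp\chi_k}u_k(t)^2\;.
\]
We prove $Y_k\leq4^{-k}$ by induction, the case $k=0$ being clear.
Let $t\geq t_k$ and $\varphi=\chi_ku_{k+1}(t)$.
Chebyshev's inequality gives $|\{\varphi\neq0\}|\leq2^k\mu Y_k\leq2^{-k}\mu$.
Therefore
\[
\frac d{dt}\|\varphi\|_2^2=-2h(\varphi)+2\int\Gamma(\chi_k)\,u_{k+1}^2\leq s_k^{-2}\big(2Y_k-16\|\varphi\|_2^2\big)\;.
\]
Hence $Y_{k+1}\leq(e^{-16}+1/8)Y_k\leq Y_k/4$.
The lemma follows since $\lambda_k\leq4\mu^{-1/2}$.
\eop

Write $\omega_t(x)=|B(x\,;t^{1/2})|$.

\begin{prop}\label{pdiag}
Assume {\rm III}.
There are $a,\nu,\kappa>0$ such that, for $0<\tau\leq t$,
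\begin{equation}
\|\omega_t^{1/2}S_\tau\|_{2\to\infty}^2\leq
\begin{cases}
a\,(t/\tau)^\nu&\mbox{if }\tau>\kappa\,t^{1/2},\\
a\,(t/\tau)^\nu e^{\kappa t^{1/2}}&\mbox{if }\tau\leq\kappa\,t^{1/2}.
\end{cases}
\label{ediag}
\end{equation}
\end{prop}
\proof
Let $\|g\|_2=1$ and $\nu=N/(2\beta)$.
It suffices to bound $\omega_t|S_\tau g|^2$ for $x_1$ in a neighbourhood of each point $p$.

\step{1}
Let $U$ be regular, $r=r(U)$ and $\tau\leq r^2$.
For a small constant $c_1$ set
\begin{equation}
\varepsilon_k=(c_1\tau^{1/2}/r)^{1/\beta}\,2^{-k/N}\;,\qquad s_k=a\,\varepsilon_k^\beta\,r\;,\qquad\mu=c\,\varepsilon_0^Nv(U)\;.
\label{eseq}
\end{equation}
Proposition~\ref{pFK} supplies the form inequality in Lemma~\ref{lDG}.
Moreover $\sum s_k\leq a\,c_1\tau^{1/2}$.
If $c_1$ is small then $\sum s_k^2\leq\tau$, and there is room between $\frac12U$ and $U$ for nested cut-offs with transition layers of width $a\,w_Us_k$.
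Hence
\begin{equation}
|S_\tau g(x)|^2\leq a\,(r^2/\tau)^\nu\,v(U)^{-1}\qquad(x_1\in\tfrac12U)\;.
\label{eloc}
\end{equation}

Suppose $p$ is the centre of a regular cube with $r(U)=a\,t^{1/2}$.
Then $\omega_t(x)\leq a\,v(U)$ for $x_1\in\frac12U$, by Proposition~\ref{pbox}, and the required bound holds with no exponential factor.
By (\ref{eexist}) we may therefore assume from now on that $\delta_1\vee\delta_1'=1$, $t\geq c$ and $|p|/w(p)\leq a\,t^{1/2}$.

\step{2}
Let $W$ be a regular cube centred at $p$ with $r(W)=\rho_0$.
By (\ref{eloc}), contractivity and (\ref{eexp}),
\[
\omega_t(x)\,|S_\tau g(x)|^2\leq a\,(t/\tau)^\nu e^{\kappa_0t^{1/2}}\qquad(x_1\in\tfrac12W)
\]
for all $\tau\leq t$.
This is the second line of (\ref{ediag}).
If $\delta_1'=1$ then $\|S_{\tau/2}\|^2_{2\to2}\leq e^{-c\tau}$ by Lemma~\ref{lH}.
Writing $S_\tau=S_{\tau/2}S_{\tau/2}$ gives the first line for large $\kappa$.

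\step{3}
It remains to treat $\delta_1=1>\delta_1'$ and $\tau>\kappa t^{1/2}$.
Let $U$ be the cube centred at the origin with $r=r(U)=Lt^{1/2}$.
If the constant $L$ is large then $R_U\geq1$, $r\sim R_U^\beta$, $W\subseteq\frac12U$ and $\omega_t(x)\leq a\,v(U)$ for $x_1\in W$.
Set $k_1=\lceil2\kappa_0t^{1/2}\rceil$.
For $k<k_1$ take $\varepsilon_k$ from (\ref{eseq}) and apply Proposition~\ref{pFK} to $U$ with $\varepsilon=\varepsilon_k\vee R_U^{-1}$.
This permits the choice
\[
s_k=a\,(1+c_1\tau^{1/2}2^{-k\beta/N})\qquad(k<k_1)\;.
\]
Then $\sum_{k<k_1}s_k\leq a\,t^{1/2}$ with $a$ independent of $L$.
Fix $L$ so large that the corresponding cut-offs fit between $\frac12U$ and $U$.
For $k\geq k_1$ continue with the steps and cut-offs which Step~1 provides for the cube $W$ and the time $\rho_0^2$.
Set
\[
\mu=c\,(\tau/t)^\nu\,\big(v(U)\wedge e^{\kappa_0t^{1/2}}v(W)\big)\;.
\]
For small $c$ this is at most the value in (\ref{eseq}), and $2^{-k_1}\mu\leq c\,v(W)$.
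So the hypothesis of Lemma~\ref{lDG} holds for every $k$.
Finally $\sum s_k^2\leq\tau/2+a\,t^{1/2}\leq\tau$ if $c_1$ is small and $\kappa$ is large.
Hence $|S_\tau g(x)|^2\leq16/\mu\leq a\,(t/\tau)^\nu\omega_t(x)^{-1}$ for $x_1\in\frac12W$.
\eop

The Gaussian factor is obtained by an iteration due to Grigor'yan \cite{Gri2}.
We modify the steps to absorb the exponential in (\ref{ediag}).

\bigskip

\proofof{III$\Rightarrow$II}
The volumes are positive and finite by Corollary~\ref{cvol}.

\step{1}
Fix $t>0$, $\varepsilon\in\langle0,1]$, $\psi\in D$, $b\in\Ri$ and $\eta>0$.
Let $g\in L_2$ be supported in $\{|\psi-b|\leq\eta\}$, with $\|\omega_t^{-1/2}g\|_1=1$.
By duality $\|S_\tau g\|_2^2$ is bounded by the right hand side of (\ref{ediag}).
Set
\[
\psi_0=(|\psi-b|-\eta)_+\;,\qquad T(\rho,\tau)=\|\one_{\{\psi_0\geq\rho\}}S_\tau g\|_2\;.
\]
Splitting $S_\tau g$ at the level $\psi_0=\rho-\Delta$ and using (\ref{eDav}) gives
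\begin{equation}
T(\rho,2\tau)\leq T(\rho-\Delta,\tau)+e^{-\Delta^2/(4\tau)}\|S_\tau g\|_2\;.
\label{erec}
\end{equation}

Put $\gamma=2^{-10}$ and $\tau_k=2^{-k}\gamma\varepsilon t$.
Let $k_0$ be the least $k\geq1$ with $\tau_k\leq\kappa t^{1/2}$, so that $2^{k_0}\geq\gamma\varepsilon t^{1/2}/\kappa$.
For $k\geq1$ choose
\[
\Delta_k=\frac\rho{16}\Big(2^{-k/4}+\one_{\{k\geq k_0\}}2^{-(k-k_0)/4}\Big)\;.
\]
Then $\sum\Delta_k\leq3\rho/4$ and
\[
\frac{\Delta_k^2}{4\tau_k}\geq\frac{\rho^2}{\varepsilon t}\Big(2^{k/2}+\one_{\{k\geq k_0\}}2^{k_0}\Big)\;.
\]
Suppose $\rho^2\geq(1+\kappa^2/\gamma)\,t$.
For $k\geq k_0$ the second term contributes at least $\kappa t^{1/2}$, which cancels the exponential in (\ref{ediag}).
Also $T(\rho/4,\tau_k)\to0$ by strong continuity.
Iteration of (\ref{erec}) therefore gives
\[
T(\rho,\tau_0)\leq a_\varepsilon\sum_{k\geq1}2^{k\nu/2}\exp\big(-2^{k/2}\rho^2/(\varepsilon t)\big)\leq a_\varepsilon\,e^{-\rho^2/(\varepsilon t)}\;.
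\]
The final bound also holds for smaller $\rho$, since $\|S_{\tau_0}g\|_2\leq a_\varepsilon$.
Indeed $\tau_0\leq\kappa t^{1/2}$ is possible only if $t^{1/2}\leq\kappa/(\gamma\varepsilon)$.
Integration over $\rho$ gives $\|e^{\psi_0^2/(2\varepsilon t)}S_{\tau_0}g\|_2\leq a_\varepsilon$, and consequently
\[
\|e^{\alpha|\psi-b|}S_{\tau_0}g\|_2\leq a_\varepsilon\,e^{\alpha\eta+\varepsilon\alpha^2t/2}\qquad(\alpha\geq0)\;.
\]

\step{2}
Let $g'$ be a second such function, with $b'$ in place of $b$.
Write $S_t=S_{\tau_0}S_{t-2\tau_0}S_{\tau_0}$ and apply (\ref{eDav}) to the middle factor.
This gives
\[
|(g',S_tg)|\leq a_\varepsilon\exp\big(2\alpha\eta+(1+\varepsilon)\alpha^2t-\alpha|b-b'|\big)\;.
\]
By the Dunford--Pettis theorem $S_t$ has a kernel.
Partitioning the range of $\psi$ and letting $\eta\to0$ one finds
\[
K_t(x\,;y)\leq a_\varepsilon\,(\omega_t(x)\omega_t(y))^{-1/2}\exp\big((1+\varepsilon)\alpha^2t-\alpha|\psi(x)-\psi(y)|\big)
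\]
almost everywhere.
Optimize over rational $\alpha$ and over a countable family of $\psi$ which determines $d$.
The result is (\ref{eG}), which contains (\ref{eU}).

\step{3}
Conservation follows from (\ref{eexp}) by Gaffney's argument (see \cite{Dav}).
Let $g\geq0$ be bounded and supported in $B(x\,;1)$, with $x_1\neq0$.
Such functions span a dense subspace of $L_1$.
For $k\geq2$ let $\psi$ be given by Lemma~\ref{lmid} with $\rho=k$, and with support of measure at most $a_xe^{\kappa_0k}$.
Set $\chi=\psi\wedge1$ and $f=e^{\kappa_0(k-\psi)}$.
On $B(x\,;1)$ one has $\chi=1$ and $f\leq e^{\kappa_0}$.
The inequality
\[
\frac d{ds}\|fS_sg\|_2^2\leq-\int f^2\,\Gamma(S_sg)+4\kappa_0^2\,\|fS_sg\|_2^2
\]
shows that $\int_0^tds\int f^2\Gamma(S_sg)$ is bounded uniformly in $k$.
Since $f\geq e^{\kappa_0(k-1)}$ wherever $\Gamma(\chi)\neq0$,
\[
\big|(\chi,S_tg)-\|g\|_1\big|\leq\int_0^tds\,|h(\chi,S_sg)|=O(e^{-\kappa_0k/2})\;.
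\]
Hence $\|S_tg\|_1\geq\|g\|_1$, and so $S_t\one=\one$.
\eop

\section{Lower bounds}\label{S6}

If $w$ satisfies the Poincar\'e inequality (\ref{eP}) on all cubes then the upper bound implies a matching lower bound.

\begin{thm}\label{tlow}
Assume $n\geq2$ and $\delta_1\vee\delta_1'<1$, or $n=1$ and $\delta_1\vee\delta_1'<1/2$.
If the conditions of Theorem~$\ref{tmain}$ hold then $K_t$ is continuous and
\[
K_t(x\,;y)\geq c\,|B(x\,;t^{1/2})|^{-1}e^{-a\,d(x;y)^2/t}
\]
for all $x,y\in\Ri^{n+m}$ and $t>0$.
\end{thm}

The task is to prove a Poincar\'e inequality on the balls.
Lemma~\ref{lFP} is global in $x_2$, and localizing it produces an error term.
Fix a real Lipschitz function $\varphi$ of compact support.
Let $\osc(x,\rho)^2$ and $G(x,\rho)^2$ be the means of $|\varphi-\langle\varphi\rangle|^2$ and $\Gamma_0(\varphi)$ over $B_0(x\,;\rho)$.
By Corollary~\ref{cvol} there is an integer $\nu_0$ with $|B_0(x\,;\lambda\rho)|\leq a\lambda^{\nu_0}|B_0(x\,;\rho)|$ for all $\lambda\geq1$.

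\begin{lemma}\label{lerr}
For each $\varepsilon>0$ there are $\lambda\geq2$ and $a_\varepsilon>0$, independent of $\varphi$, $x$ and $\rho$, such that
\[
\osc(x,\rho)\leq a_\varepsilon\,\rho\,G(x,\lambda\rho)+\varepsilon\lambda^{-1}\osc(x,\lambda\rho)\;.
\]
\end{lemma}
\proof
Let $U$ be centred at $x_1$, with $r=r(U)=a\rho$ chosen so that $B_0(x\,;\rho)\subseteq P_1$.
In the coordinates $(y_1,z)$ given by (\ref{ez}) one has $r^2\Gamma_0(u)=|Xu|^2$, where
\[
Xu=(r\,w\nabla_{y_1}u,0)+\sum_jb_j\,\partial_{z_j}u\;,\qquad b_j=\big(w(\nabla\theta_j+A\xi_j),V^{1/2}\xi_j\big)\;.
\]
The $b_j$ are uniformly bounded and do not depend on $z$.
Let $\|\cdot\|_{(s)}$ denote the norm of $L_2(P_s)$, and $\bar u(z)$ the mean of $u(\,\cdot\,,z)$ over $U$.
Fix a smooth probability density $\eta$ supported in the unit ball.
For $L\geq1$ let $M$ be convolution in $z$ with $L^{-m}\eta(z/L)$.
It commutes with $X$.
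Set $J=\nu_0+3$ and $\Lambda=4JL^2$.
The constants $a$ below do not depend on $L$.

\step{1}
The frequency $\zeta$ dual to $z$ corresponds to $\xi=r^{-1}\sum\zeta_j\xi_j$, and $r^2Q(U;\xi)=|\zeta|^2$.
The symbol of $I-M$ is bounded by $2L(1\wedge|\zeta|)$.
So Lemma~\ref{lFP} gives $\|(I-M)u\|\leq aL\|Xu\|$ in $L_2(U\times\Ri^m)$.
Insert a cut-off in $z$ which equals one for $|z|\leq s+L$ and has gradient at most $L^{-2}$.
Then
\[
\|(I-M)u\|_{(s)}\leq aL\,\|Xu\|_{(s+2L^2)}+aL^{-1}\|u\|_{(s+2L^2)}\;.
\]
Applying this $J$ times gives
\begin{equation}
\|(I-M)^J\varphi\|_{(1)}\leq aL\,\|X\varphi\|_{(\Lambda)}+aL^{-J}\|\varphi\|_{(\Lambda)}\;.
\label{erough}
\end{equation}

\step{2}
Let $u$ be real, with $u$ and all its $z$-derivatives Lipschitz.
By (\ref{eP}),
\begin{equation}
\|u-\bar u\|_{(1)}\leq a\,\big(\|Xu\|_{(1)}+\|\nabla_zu\|_{(1)}\big)\;.
\label{emean}
\end{equation}
For fixed $z$ set $\zeta=\nabla\bar u(z)$, $\xi=\sum\zeta_j\xi_j$ and $\theta=r\,u(\,\cdot\,,z)+\sum\zeta_j\theta_j$.
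Then $Q(U;\xi)=|\zeta|^2$ and $e(\theta,\xi)=|Xu-\sum b_j\partial_{z_j}(u-\bar u)|^2$.
The definition of $Q$ gives
\[
\|\nabla_z\bar u\|_{(1)}\leq\|Xu\|_{(1)}+a\,\|\nabla_z(u-\bar u)\|_{(1)}\;.
\]
Applying (\ref{emean}) to $\nabla_zu$ one obtains
\[
\|\nabla_zu\|_{(1)}\leq a\,\big(\|Xu\|_{(1)}+\|X\nabla_zu\|_{(1)}+\|\nabla_z^2u\|_{(1)}\big)\;.
\]
Iterate this $J$ times.
Then (\ref{emean}) and the Euclidean Poincar\'e inequality for $\bar u$ give
\[
\inf_{b\in\Ri}\|u-b\|_{(1)}\leq a\sum_{k=0}^J\|X\nabla_z^ku\|_{(1)}+a\,\|\nabla_z^{J+1}u\|_{(1)}\;.
\]

\step{3}
Take $u=\varphi-(I-M)^J\varphi$.
This is the convolution of $\varphi$ with the dilate by $L$ of a fixed smooth function supported in $|z|\leq J$.
So the last right hand side is at most $a\|X\varphi\|_{(\Lambda)}+aL^{-J-1}\|\varphi\|_{(\Lambda)}$.
Add (\ref{erough}) and note that both estimates remain valid if a constant is subtracted from $\varphi$.
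Hence
\[
\inf_b\|\varphi-b\|_{(1)}\leq aL\,\|X\varphi\|_{(\Lambda)}+aL^{-J}\inf_b\|\varphi-b\|_{(\Lambda)}\;.
\]
By Proposition~\ref{pbox} one has $P_\Lambda\subseteq B_0(x\,;\lambda\rho)$ with $\lambda=aL^2$.
On passing to means the coefficient of $\osc(x,\lambda\rho)$ is at most $aL^{\nu_0-J}\leq aL^{-1}\lambda^{-1}$.
Now choose $L$ large.
\eop

\proofof{Theorem~\ref{tlow}}
Set $s=\rho/(2\lambda)$ and cover $B_0(x\,;\rho)$ by balls of radius $s$ centred at a maximal $s$-separated subset.
Their total volume is at most $a|B_0(x\,;\rho)|$.
By Lemma~\ref{lmid} each centre is joined to $x$ by at most $a\lambda$ steps of size at most $s/2$ within $B_0(x\,;2\rho)$.
Comparing the means of $\varphi$ on consecutive balls, and then using Lemma~\ref{lerr}, gives
\[
\osc(x,\rho)\leq a\lambda\sup_{y\in B_0(x;2\rho)}\osc(y,s)\leq a_\varepsilon\,\rho\,G(x,3\rho)+a\,\varepsilon\sup_{y\in B_0(x;2\rho)}\osc(y,\rho/2)\;,
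\]
with $a$ independent of $\varepsilon$.
Choose $a\varepsilon\leq2^{-\nu_0-1}$ and iterate.
All the balls which occur lie in $B_0(x\,;7\rho)$, and at the $k$-th stage $G$ is at most $a\,2^{k\nu_0/2}G(x,7\rho)$.
The remainder tends to zero because $\varphi$ is bounded.
Thus
\begin{equation}
\osc(x,\rho)\leq a\,\rho\,G(x,7\rho)\;,
\label{ePI}
\end{equation}
and this extends to $D(h)$ by closure.

By Lemma~\ref{lmid} and Corollary~\ref{cvol}, $d$ is a complete metric which induces the Euclidean topology.
Telescoping (\ref{ePI}) shows that each continuous function locally in $D(h)$ with $\Gamma\leq1$ is $a$-Lipschitz for $d$.
So the intrinsic metric of $h$ lies between $d$ and $a\,d$.

Sturm's theorem \cite{Stu2} concerns strongly local regular Dirichlet forms whose intrinsic metric is complete and induces the topology.
It states that volume doubling and a weak Poincar\'e inequality on all balls imply the parabolic Harnack inequality, continuity of the kernel and Gaussian lower bounds.
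All these hypotheses have now been verified.
\eop

\section{Examples and concluding remarks}\label{S7}

First we determine the exact range of exponents for the operators of \cite{RS1}.

\begin{cor}\label{cpower}
Let $C$ satisfy $(\ref{eRS})$ with $\delta_1,\delta_1',\delta_2\geq0$ and $\delta_2'\in\Ri$.
The conditions of Theorem~$\ref{tmain}$ hold if and only if $\delta_1\leq1$ and either $\delta_1'=1$, or $\delta_1'<1$ and $\delta_2'\geq0$.
\end{cor}
\proof
Here $A=0$, so $\theta=0$ is optimal in both $Q$ and $Q_\infty$.
Condition (R) compares the supremum of $|y|^{(2\delta_2,2\delta_2')}$ over $3U$ with its mean over $U$.
These are comparable on remote cubes and on cubes with $R_U\leq1$.
They are comparable on all cubes if $\delta_2'\geq0$.
If $\delta_2'<0$ and $U$ is a large cube centred at the origin then the supremum is one and the mean tends to zero.
\eop

Volume doubling fails at both endpoints.
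If $\delta_1'=1$ the volume grows exponentially.
If $\delta_1=1$ and $|x_1|=e^{-k}$ then $|B_0(x\,;k/2)|\leq a\,k^me^{-nk/2}$, whereas $|B_0(x\,;2k)|\geq c$.
The second effect was observed in one dimension in \cite{RS1}, Section~7.

\begin{exam}
Let $A=0$ and $\delta_1\vee\delta_1'<1$.
Reverse H\"older weights are doubling (see \cite{CN}).
So (R) states exactly that the functions $\xi\cdot V\xi$, $\xi\neq0$, are non-zero and uniformly in $RH_\infty$.
For scalar $V=\lambda^2I$ this is the condition $\lambda\in RH_\infty$.
It allows discontinuous $\lambda$, and products of positive powers of moduli of polynomials.
It excludes every zero of infinite order, so (\ref{eU}) fails for all such coefficients.
\end{exam}

\begin{exam}
Let $n=2$, $m=1$, $w=1$ and $V=0$.
Suppose that $b=\partial_1A_2-\partial_2A_1$ is a non-zero weight in $RH_q$ for some $q>2$.
Testing $b$ against a bump function on $U$ gives $Q(U;1)^{1/2}\geq c\,R_U^{-1}\int_{U/2}b$.
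On $3U$ the field $A$ differs from the Biot--Savart potential of $b\one_{3U}$ by the gradient of a Lipschitz function.
H\"older's inequality then gives
\[
Q_\infty(3U;1)^{1/2}\leq a\,R_U\Big(|U|^{-1}\int_{3U}b^q\Big)^{1/q}\;.
\]
Hence (R) holds, and there are two-sided Gaussian bounds for every $C\sim C_0$.
The case $b=1$ is the Heisenberg sublaplacian.
In general $b$ may be unbounded, and then the vector fields $\partial_j+A_j\partial_3$ are not Lipschitz.
\end{exam}

Theorem~\ref{tmain} shows in particular that (\ref{eU}) depends only on the equivalence class of $C$.
One might ask for a similar criterion with an arbitrary increasing weight $w$.
The last example shows that none exists, even just beyond the endpoint $\delta_1'=1$.

\begin{exam}
Let $n=m=1$, $A=0$ and $V=1$.
Define $s$ by $x_1=\int_0^se^{u^2}du$ and set $w=e^{s^2}$, so that $w\sim|x_1|(\log|x_1|)^{1/2}$ at infinity.
In the variable $s$ the operator $-\partial_1w^2\partial_1$ is unitarily equivalent to $-\partial_s^2+s^2+1$.
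For $C=C_0$ Mehler's formula gives
\[
K_t(x\,;x)=(4\pi t)^{-1/2}(2\pi\sinh2t)^{-1/2}\exp(-t-s^2-s^2\tanh t)\;.
\]
Moreover $|B(x\,;t^{1/2})|\leq a\,t^{1/2}(1\wedge t^{1/2})\exp((|s|+t^{1/2})^2)$.
Hence
\[
K_t(x\,;x)\,|B(x\,;t^{1/2})|\leq a\exp(2|s|t^{1/2}-s^2\tanh t-t)\leq a\,e^{t(\coth t-1)}\leq a\;,
\]
and (\ref{eU}) holds.

Now multiply $w$ by a constant $L\geq1$ on the set $|s|>1$.
The new coefficients are equivalent to the old ones.
For $|s|<1$ and large $t$ one has $|B(x\,;t^{1/2})|\geq e^{L^2t/20}$.
But a fixed $\varphi\in C_c^\infty$ supported in $|s|<1$ satisfies $(\varphi,S_t\varphi)\geq e^{-\lambda t}\|\varphi\|_2^2$ with $\lambda$ independent of $L$.
So (\ref{eU}) fails if $L^2>20\lambda$.
\end{exam}

Finally, outside the range of Theorem~\ref{tlow} we have characterized only the upper bounds.
We do not claim that they give the true size of the kernel there.

\end{document}
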